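# Balls, simplices, and the optimal Brunn–Minkowski inequality for θ-convolution bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso-Gutiérrez, Jiménez and Villa asked for the largest function $\varphi_n$ such that $|K+_\theta L|^{1/n}\ge\varphi_n(\theta)(|K|^{1/n}+|L|^{1/n})$ for all convex bodies $K,L\subset\mathbb R^n$. We determine $\varphi_n(\theta)$ for all $\theta\in[0,1]$ up to a factor $e^{-42/n^2}$: it is the smaller of the values given by two equal balls and by two opposite simplices. In particular, $\varphi_n(s^n)\to\min\{\sqrt{1-s^2},2(1-s)\}$. Simplices are the exact minimizers for $\theta\ge(3/5)^n$ in every dimension, and the level at which they become minimizers is asymptotic to $(8/9)^{3/10}(\pi n)^{-7/30}(3/5)^n$.

## 1. Introduction

Throughout, $n\ge2$. For convex bodies $K,L\subset\mathbb R^n$ and $\theta\in[0,1]$, let $M(K,L)=\max_x|K\cap(x-L)|$ and
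$$K+_\theta L=\{x\in K+L:\ |K\cap(x-L)|\ge\theta M(K,L)\}.$$
The problem posed in [1] is to find
$$\varphi_n(\theta)=\inf_{K,L}\frac{|K+_\theta L|^{1/n}}{|K|^{1/n}+|L|^{1/n}}.$$

Two examples from [1] give upper bounds. If $K=-L$ is a simplex, the quotient equals
$$\sigma_n(\theta)=c_n(1-\theta^{1/n}),\qquad c_n=\tfrac12\tbinom{2n}{n}^{1/n}\in(1,2).$$
If $K=L$ is a Euclidean ball, the quotient is the function $b_n(\theta)$ defined by
$$b_n(\Theta(\alpha))=\cos\alpha\quad(0\le\alpha\le\pi/2),\qquad 
\Theta(\alpha)=\frac1{W_n}\int_0^\alpha\sin^n\phi\,d\phi,\qquad W_n=\int_0^{\pi/2}\sin^n\phi\,d\phi .$$
Indeed, $\Theta(\alpha)$ is the relative volume of the intersection of two unit balls whose centres are $2\cos\alpha$ apart. This intersection lies in a ball of radius $\sin\alpha$, so
$$b_n(s^n)\le\sqrt{1-s^2}.\tag{1}$$

### Previous results

Alonso-Guti­érrez, Jiménez and Villa [1] proved $\varphi_n(\theta)\ge1-\theta^{1/n}$. Alonso-Gutiérrez and Martín Goñi [2] proved $\varphi_n=\sigma_n$ on $[(3/4)^n,1]$.

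The best result to date is due to Martín Goñi [6]. Define $\beta_n\in(0,1)$ by $\int_0^1nr^{n-1}(1-\beta_nr)^n\,dr=2^{-n}$. Then
$$\varphi_n(s^n)\ge\min\{1-\beta_ns,\ c_n(1-s)\}.\tag{2}$$
Hence $\varphi_n=\sigma_n$ on $[s_*^n,1]$, where $s_*=(c_n-1)/(c_n-\beta_n)$. As $n\to\infty$, $\beta_n\to1/2$ and $s_*\to2/3$.

Using (1), Martín Goñi also showed that the threshold for optimality of simplices, in the variable $s$, cannot be asymptotically below $3/5$. Its location between $3/5$ and $2/3$ was left open. For every fixed $s\in(0,2/3)$, the known upper and lower bounds for the volume ratio $\varphi_n(s^n)^n$ differ by a factor exponential in $n$.

### New results

Our main theorem reduces this exponential factor to $1+O(1/n)$, uniformly in $\theta$.

**Theorem 1.** *For all $n\ge2$ and $\theta\in[0,1]$,*
$$\min\{\sigma_n(\theta),\ e^{-42/n^2}\,b_n(\theta)\}\ \le\ \varphi_n(\theta)\ \le\ \min\{\sigma_n(\theta),\ b_n(\theta)\}.$$
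*Consequently,*
$$\lim_{n\to\infty}\varphi_n(s^n)=\begin{cases}\sqrt{1-s^2},&0\le s\le3/5,\\ 2(1-s),&3/5\le s\le1.\end{cases}$$

The second theorem closes the gap between $3/5$ and $2/3$.

**Theorem 2.** *The set where $\varphi_n=\sigma_n$ is an interval $[\theta_n,1]$, and the following hold.*

*(a) $\theta_n<(3/5)^n$ for every $n\ge2$.*

*(b) As $n\to\infty$,*
$$\theta_n=(1+o(1))\,(8/9)^{3/10}\,(\pi n)^{-7/30}\,(3/5)^n .$$

*(c) For $\theta_n<\theta<1$, a pair $K,L$ attains $\varphi_n(\theta)$ if and only if $K$ and $-L$ are translates of the same simplex.*

In a fixed dimension, (2) gives $1-\varphi_n(\theta)=O(\theta^{1/n})$ as $\theta\to0$. We find the true order.

**Theorem 3.** *For $0<s<1/2$,*
$$\varphi_n(s^n)\ge b_n(s^n)^{\gamma},\qquad \gamma=\exp\frac{4}{(n+1)^2(1-2s)^2}.$$
*In particular, with $d_n=\frac12((n+1)W_n)^{2/(n+1)}$,*
$$d_n\le\liminf_{\theta\to0}\frac{1-\varphi_n(\theta)}{\theta^{2/(n+1)}}\le\limsup_{\theta\to0}\frac{1-\varphi_n(\theta)}{\theta^{2/(n+1)}}\le e^{4/(n+1)^2}d_n .$$

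The improvement over [6] is strict in every dimension: $\theta_n<s_*^n$, and (2) is strict for all $0<s<s_*$ (Proposition 9). We do not determine $\varphi_n$ exactly on $(0,\theta_n)$. The identity $\varphi_n=\min\{\sigma_n,b_n\}$ is in fact false for $n=2$ (Proposition 10).

### Method

As in [6], we replace the concave function $s\mapsto|K+_{s^n}L|^{1/n}$ by a supporting line. That paper uses two constraints on the line, namely its value at $0$ and one integral. The Riesz rearrangement inequality supplies a one-parameter family of integral constraints. For $L=-K$, this use of the Riesz inequality goes back to Kiener [4]; see Haddad [3, Theorem 1.1].

The main new step is Lemma 7, which turns these integral constraints into an almost lossless pointwise bound. It chooses the constraint according to the slope of the line and uses a convexity property of $b_n$.

From now on we write $N=n+1$, $W=W_n$ and $b=b_n$. We use the standard Wallis estimates
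$$\frac{4^n}{2\sqrt n}\le\binom{2n}{n}\le\frac{4^n}{\sqrt{\pi n}},\qquad \sqrt{\frac{\pi (n+1)}2}\le NW\le\sqrt{\frac{\pi(n+2)}2}.\tag{3}$$

## 2. The ball

For $0<\alpha<\pi/2$, the substitution $\sin\phi=v\sin\alpha$ gives
$$NW\,\Theta(\alpha)=\sin^n\alpha\,\tan\alpha\cdot j(\alpha),\qquad 
j(\alpha)=\int_0^1\frac{Nv^n\,dv}{\sqrt{1+(1-v^2)\tan^2\alpha}}.\tag{4}$$
The function $j$ is decreasing. Under the probability measure $Nv^n\,dv$, the mean of $1-v^2$ is $2/(n+3)$. Jensen's inequality therefore gives
$$\Big(1+\frac{2\tan^2\alpha}{n+3}\Big)^{-1/2}\le j(\alpha)\le1.\tag{5}$$

In particular, $\Theta(\alpha)^{1/n}\to\sin\alpha$ as $n\to\infty$. By monotonicity,
$$b_n(s_n^{\,n})\to\sqrt{1-s^2}\quad\text{whenever } s_n\to s\in(0,1).\tag{6}$$
For fixed $n$, we have $\Theta(\alpha)\sim\alpha^N/(NW)$ as $\alpha\to0$. Hence
$$1-b(\theta)\sim d_n\theta^{2/N}\qquad(\theta\to0).\tag{7}$$

Put $A(t)=\int_0^tb(u)^n\,du$. For $0\le\alpha\le\pi/2$,
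$$A(\Theta(\alpha))=\frac1W\int_0^\alpha(\sin\phi\cos\phi)^n\,d\phi=2^{-n-1}\Theta(2\alpha).\tag{8}$$
In particular, $A(1)=2^{-n}$.

**Lemma 4.** *For each $\theta\in(0,1)$ there are $\lambda\in(0,1]$ and $\tau\in(\theta,1]$ such that*
$$b(u)^{2n/N}\ge\lambda\big(1-(u/\tau)^{2/N}\big)\qquad(0\le u\le1),$$
*with equality at $u=\theta$.*

*Proof.* Let $G(x)=b(x^{N/2})^{2n/N}$ on $[0,1]$. Parametrize its graph by $x=\Theta(\alpha)^{2/N}$ and $G=(\cos\alpha)^{2n/N}$. By (4),
$$-G'(x)=nW\Big(\frac{\Theta(\alpha)\cos\alpha}{\sin^{N}\alpha}\Big)^{(n-1)/N}=nW\Big(\frac{j(\alpha)}{NW}\Big)^{(n-1)/N}.$$
This is positive and decreasing, so $G$ is convex and strictly decreasing.

Write the tangent to $G$ at $x_0=\theta^{2/N}$ as $\lambda(1-x/x_1)$, with $\lambda>0$ and $x_1>x_0$. It lies below $G$. Since $G(0)=1$ and $G(1)=0$, we get $\lambda\le1$ and $x_1\le1$. Take $\tau=x_1^{N/2}$. ∎

## 3. An integrated Brunn–Minkowski inequality

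For a set $E$ of finite measure, let $E^*$ be the centred ball of the same measure. The Riesz rearrangement inequality [5, Theorem 3.7] gives
$$\int_E\mathbf 1_K*\mathbf 1_L\le\int_{E^*}\mathbf 1_{K^*}*\mathbf 1_{L^*}.$$

**Proposition 5.** *For all convex bodies $K,L$ and all $t\in(0,1]$,*
$$\int_0^t|K+_uL|\,du\ \ge\ A(t)\,\big(|K|^{1/n}+|L|^{1/n}\big)^n .$$

*Proof.* Let $D$ be the unit ball. By symmetry we may assume $K^*=RD$ and $L^*=\rho D$ with $R\ge\rho$. Put $f=\mathbf 1_K*\mathbf 1_L$ and $g=\mathbf 1_{K^*}*\mathbf 1_{L^*}$. For $v>0$ and $E=\{f>v\}$,
$$\int(f-v)_+=\int_E(f-v)\le\int_{E^*}(g-v)\le\int(g-v)_+ .$$
Since $\int f=\int g$, it follows that $\int\min\{f,v\}\ge\int\min\{g,v\}$. Also $M(K,L)\le|L|=M(K^*,L^*)$. Therefore
$$\int_0^t|K+_uL|\,du=\int\min\Big\{\frac f{M(K,L)},t\Big\}\ge\int\min\Big\{\frac f{|L|},t\Big\}\ge\int\min\Big\{\frac g{|L|},t\Big\}=\int_0^t|K^*+_uL^*|\,du.$$

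If $z\in(R-\rho)D$, then $z+\rho D\subset RD$, so $g(z+x)\ge|\rho D\cap(x-\rho D)|$. Thus
$$K^*+_uL^*\supset(R-\rho)D+(\rho D+_u\rho D)=\big(R-\rho+2\rho\, b(u)\big)D\supset(R+\rho)\,b(u)D.$$
Taking volumes and integrating completes the proof. ∎

The *profile* of the pair $K,L$ is
$$h(r)=\frac{|K+_{r^n}L|^{1/n}}{|K|^{1/n}+|L|^{1/n}},\qquad 0\le r\le1.$$
It is nonnegative and nonincreasing. It is also concave ([1, Proposition 2.2], [6, Lemma 3.1]). Indeed, $f^{1/n}$ is concave on $K+L$ by the Brunn–Minkowski inequality, so
$$(1-t)(K+_{r_0^n}L)+t(K+_{r_1^n}L)\subset K+_{((1-t)r_0+tr_1)^n}L,$$
and a second application of Brunn–Minkowski gives the concavity of $h$.

Call $\ell(r)=a(1-\kappa r)$, with $a\ge0$ and $0\le\kappa\le1$, an *admissible line* if
$$\int_0^t\ell(u^{1/n})^n\,du\ge A(t)\qquad\text{for all }t\in(0,1].\tag{9}$$
Dividing by $t$ and letting $t\to0$ shows that $a\ge1$. The admissible parameters $(a,\kappa)$ form a closed set.

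A supporting line of a profile $h$ at $s\in(0,1)$ is nonincreasing, lies above $h$ on $[0,1]$, and agrees with $h$ at $s$. By Proposition 5 it is admissible. Hence
$$\varphi_n(s^n)\ge\inf\{\ell(s):\ \ell\text{ admissible}\}\qquad(0<s<1).\tag{10}$$

## 4. Proofs of Theorems 1 and 3

In the next two lemmas, $\ell(r)=a(1-\kappa r)$ is admissible, $s\in(0,1)$, $\theta=s^n$, and
$$y=\kappa s\in[0,s].$$
The first lemma handles steep lines. It uses only $t=1$ in (9), and the underlying integral estimate appears in [6, Section 4].

**Lemma 6.** *We have $s\,\ell(s)\ge c_n\,y(1-y)$. If $\ell(s)<c_n(1-s)$, then $y<\min\{s,1-s\}$.*

*Proof.* The case $\kappa=0$ is trivial. Otherwise,
$$2^{-n}\le\int_0^1nr^{n-1}\ell(r)^n\,dr=\Big(\frac a\kappa\Big)^n\int_0^\kappa nz^{n-1}(1-z)^n\,dz\le\Big(\frac a\kappa\Big)^n\binom{2n}n^{-1}.$$
So $a\ge c_n\kappa$, which is the first claim.

If $\ell(s)<c_n(1-s)$, we obtain $y(1-y)<s(1-s)$, that is, $(s-y)(1-s-y)>0$. Since $y\le s$, both factors are positive. ∎

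**Lemma 7.** *Suppose $y<1/2$, and put $\delta=4N^{-2}(1-2y)^{-2}$. Then*
$$\ell(s)\ge b(\theta)\exp\Big(-\frac{2y}{nN(1-2y)^2}\Big)\qquad\text{and}\qquad \ell(s)\ge b(\theta)^{\exp\delta}.$$

*Proof.* If $y=0$, then $\ell(s)=a\ge1$ and there is nothing to prove. Otherwise let $q=y/(1-y)\in(0,1)$. By convexity of $x\mapsto x^{-q}$,
$$\ell(r)=\ell(s)\big(1+q-q\,r/s\big)\le\ell(s)\,(r/s)^{-q}\qquad(0<r\le1).$$
Inserting this into (9) gives $\ell(s)^n\,\theta^q\,t^{1-q}/(1-q)\ge A(t)$. Equivalently,
$$\ell(s)^n\ge\mathbb E\big[(U/\theta)^q\,b(U)^n\big],\tag{11}$$
where the random variable $U$ has density $(1-q)t^{q-1}u^{-q}$ on $(0,t)$.

Take $\lambda,\tau$ from Lemma 4 and set $p=(\theta/\tau)^{2/N}\in(0,1)$. Then
$$b(\theta)^{2n/N}=\lambda(1-p)\le e^{-p}.\tag{12}$$

We choose $t=\tau y^{N/2}$. The variable $V=\frac2N\log(t/U)$ is exponentially distributed with mean
$$m=\frac2{N(1-q)}=\frac{2(1-y)}{N(1-2y)},$$
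and $(U/\tau)^{2/N}=ye^{-V}$. By (11), Jensen's inequality, Lemma 4 and the equality in (12),
$$\frac{2n}N\log\frac{\ell(s)}{b(\theta)}\ \ge\ \mathbb E\Big[q\log\frac yp-qV+\log\frac{1-ye^{-V}}{1-p}\Big].$$

The function $v\mapsto\log(1-ye^{-v})$ has derivative $q$ at $0$. On $[0,\infty)$ its second derivative is $-ye^{-v}/(1-ye^{-v})^2\ge-y/(1-y)^2$. Hence
$$\log(1-ye^{-V})-qV\ge\log(1-y)-\frac{y\,V^2}{2(1-y)^2}.$$
Moreover $\mathbb EV^2=2m^2=2\delta(1-y)^2$. Let
$$I=y\log\frac yp+(1-y)\log\frac{1-y}{1-p}.$$
This is a relative entropy, so $I\ge0$. We conclude that
$$\frac{2n}N\log\frac{b(\theta)}{\ell(s)}\le\delta y-\frac I{1-y}\le\delta y-I.\tag{13}$$
Dropping $I$ gives the first assertion.

For the second, concavity of the logarithm gives
$$\delta y-I=y\log\frac{pe^\delta}y+(1-y)\log\frac{1-p}{1-y}\le\log(pe^\delta+1-p)\le(e^\delta-1)\,p.$$
By (12), $p\le\frac{2n}N\log(1/b(\theta))$. So (13) yields
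$$\log\frac{b(\theta)}{\ell(s)}\le(e^\delta-1)\log\frac1{b(\theta)},$$
which is the second assertion. ∎

**Proof of Theorem 1.** The upper bound comes from the two examples. The lower bound follows from Brunn–Minkowski at $\theta=0$ and is trivial at $\theta=1$.

Let $0<s<1$ and $\theta=s^n$. By (10), it suffices to show that an admissible line with $\ell(s)<c_n(1-s)$ satisfies $\ell(s)\ge e^{-42/n^2}b(\theta)$. Lemma 6 gives $y<\min\{s,1-s\}\le1/2$.

If $y\le3/7$, then $2y/(1-2y)^2\le42$, and Lemma 7 gives the claim.

If $3/7<y<1/2$, then $s<4/7<1/\sqrt2$. By (1),
$$s\,b(\theta)\le s\sqrt{1-s^2}\le\frac{4\sqrt{33}}{49}.$$
By Lemma 6 and (3),
$$s\,\ell(s)\ge\frac{12}{49}c_n\ge\frac{24}{49}(4n)^{-1/(2n)}.$$
Now use $\log(12/11)\ge1/12$ and $\log(4n)\le\log128+\frac n{32}-1\le4+\frac n{32}$. We get
$$n^2\log\frac{b(\theta)}{\ell(s)}\le\frac n2\log(4n)-\frac{n^2}2\log\frac{12}{11}\le2n-\frac{5n^2}{192}\le\frac{192}5<42 .$$

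The limit formula follows from (6) and $c_n\to2$. ∎

**Proof of Theorem 3.** Every admissible line has $y\le s<1/2$, so $e^\delta\le\gamma$. The first claim follows from (10) and the second assertion of Lemma 7. The asymptotic statement then follows from $\varphi_n\le b_n$ and (7). ∎

## 5. Proof of Theorem 2

The function $s\mapsto\varphi_n(s^n)$ is an infimum of nonnegative concave functions. Hence $\varphi_n(s^n)/(1-s)$ is continuous and nondecreasing on $(0,1)$. It is at most $c_n$, and it is smaller than $c_n$ near $0$ because $\varphi_n\le1<c_n$. Also $\varphi_n(1)=\sigma_n(1)=0$. Therefore $\{\varphi_n=\sigma_n\}=[\theta_n,1]$ for some $\theta_n\in(0,1]$.

**Lemma 8.** *If $0<s<1$ and $s^n\le\theta_n$, there is an admissible line $\ell(r)=a(1-\kappa r)$ with*
$$\ell(s)\le c_n(1-s)\qquad\text{and}\qquad\kappa s\le1-s.$$

*Proof.* If $s^n<\theta_n$, this follows from (10) and Lemma 6. Any such line has $a\le c_n$, since $a(1-s)\le\ell(s)$. The case $s^n=\theta_n$ therefore follows by passing to a convergent subsequence of the parameters $(a,\kappa)$. ∎

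### Part (a)

Suppose $\theta_n\ge(3/5)^n$. Lemma 8 gives an admissible line with $\ell(3/5)\le\frac25c_n$ and $\kappa\le2/3$. For $r\le3/5$, the quotient $(1-\kappa r)/(1-3\kappa/5)$ is nondecreasing in $\kappa$. So
$$\ell(r)\le\tfrac23c_n\big(1-\tfrac23r\big)\qquad(0\le r\le3/5).\tag{14}$$
For $n\le4$ we have $\binom{2n}n<3^n$, so (14) contradicts $\ell(0)\ge1$.

Let $n\ge5$, and define $\alpha\in(0,\pi/2)$ by $\Theta(\alpha)=(3/5)^n$. By (8), (9) and (14),
$$\tfrac12\Theta(2\alpha)\le\binom{2n}n\int_0^{2/5}nz^{n-1}(1-z)^n\,dz=\sum_{k=n}^{2n}\binom{2n}k\Big(\frac25\Big)^k\Big(\frac35\Big)^{2n-k}.$$
The equality is the usual incomplete beta formula for a binomial tail. The ratio of consecutive terms of the sum is at most $2n/(3(n+1))$. Summing a geometric series, and using (3) and $(n+2)(n+1)^2\le n(n+3)^2$, we get
$$\tfrac12\Theta(2\alpha)\le\frac{3(n+1)}{(n+3)\sqrt{\pi n}}\Big(\frac{24}{25}\Big)^n\le\frac3{\sqrt{\pi(n+2)}}\Big(\frac{24}{25}\Big)^n.\tag{15}$$
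The middle expression is below $0.47$ for $n=5$. The last one is decreasing in $n$ and is below $0.47$ for $n=6$. Thus $\Theta(2\alpha)<1$, that is, $\alpha<\pi/4$.

Since $\tan\alpha<1$, (3), (4) and (5) give
$$\Big(\frac53\sin\alpha\Big)^n\ge NW\ge\sqrt{\pi N/2}.\tag{16}$$
As $\sin^2\alpha<1/2$, this forces $(25/18)^n>\pi(n+1)/2$. That inequality fails for $n=5,6,7,8$; in the closest case, $(25/18)^8<14<9\pi/2$. So $n\ge9$.

Let $\alpha_0=\arcsin(3/5)$. The function $\log\sin$ is concave and has derivative $4/3$ at $\alpha_0$. Hence (16) implies
$$\alpha-\alpha_0\ge\frac3{8n}\log\frac{\pi N}2 .$$
We have $\sin2\alpha_0=24/25$, $\tan2\alpha_0=24/7$ and $2\alpha_0<2\alpha<\pi/2$. Apply (4) and (5) at $2\alpha_0$, using $n\ge9$, and bound $\sin\phi$ below by $24/25$ on $[2\alpha_0,2\alpha]$. This gives
$$\Big(\frac{25}{24}\Big)^nNW\,\Theta(2\alpha)\ge\frac{24}{\sqrt{145}}+\frac{3(n+1)}{4n}\log\frac{\pi(n+1)}2 .$$
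The last term is increasing for $n\ge9$. So the right side is at least
$$\frac{24}{\sqrt{145}}+\frac56\log(5\pi)>1.99+2.29=4.28.$$
By (15) and (3), the left side is at most $3\sqrt2<4.25$. This contradiction proves (a).

### Part (b)

Let $\theta=(3/5)^ne^x=\Theta(\alpha)$, where $x=O(\log n)$. By (6), $\alpha\to\alpha_0$. Then (3), (4) and (5) give $\theta\sim\frac34\sqrt{2/(\pi n)}\,\sin^n\alpha$. In other words,
$$n\log\Big(\frac53\sin\alpha\Big)=x+\frac12\log\frac{8\pi n}9+o(1).$$
At $\alpha_0$, the derivative of $\log\cos\alpha$ with respect to $\log\sin\alpha$ is $-9/16$. Taylor's formula gives
$$n\log b_n(\theta)=n\log\frac45-\frac9{16}\Big(x+\frac12\log\frac{8\pi n}9\Big)+o(1).$$
Since $\theta^{1/n}=\frac35e^{x/n}$ and $c_n^n\sim2^n/\sqrt{\pi n}$, we also have
$$n\log\sigma_n(\theta)=n\log\frac45-\frac32x-\frac12\log(\pi n)+o(1).$$
Subtracting,
$$n\log\frac{b_n(\theta)}{\sigma_n(\theta)}=\frac{15}{16}(x-x_n)+o(1),\qquad x_n=\frac3{10}\log\frac89-\frac7{30}\log(\pi n).$$

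Fix $\varepsilon>0$ and let $n$ be large. For $x=x_n-\varepsilon$ we get $b_n(\theta)<\sigma_n(\theta)$, so $\theta<\theta_n$. For $x=x_n+\varepsilon$ we get $e^{-42/n^2}b_n(\theta)>\sigma_n(\theta)$, so $\theta\ge\theta_n$ by Theorem 1. This proves (b).

### Part (c)

We use the Rogers–Shephard theorem [7]: $|K-K|\le\binom{2n}n|K|$, with equality only for simplices.

Suppose the profile $h$ of $K,L$ satisfies $h(s)=c_n(1-s)$, where $\theta_n<s^n<1$. For $r$ near $s$ we have $h(r)\ge\varphi_n(r^n)=c_n(1-r)$. So the supporting line of $h$ at $s$ must be $c_n(1-r)$. Hence $h(r)\le c_n(1-r)$ on $[0,1]$, and
$$2^{-n}\le\frac{\max\{|K|,|L|\}}{(|K|^{1/n}+|L|^{1/n})^n}\le\frac{|K||L|}{M(K,L)(|K|^{1/n}+|L|^{1/n})^n}=\int_0^1nr^{n-1}h(r)^n\,dr\le2^{-n}.$$

Equality holds throughout. Thus $|K|=|L|=M(K,L)$, so $-L$ is a translate of $K$. Also $h(r)=c_n(1-r)$ almost everywhere, so $h(0)=c_n$ by monotonicity. This says $|K-K|=\binom{2n}n|K|$, and $K$ is a simplex.

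Conversely, opposite simplices give the value $\sigma_n(\theta)=\varphi_n(\theta)$. ∎

## 6. Two complements in fixed dimension

We first check that the improvement over [6] is strict in each dimension. The strict inequality below is explicitly left undecided there.

**Proposition 9.** *For every $n\ge2$, we have $\varphi_n(s^n)>1-\beta_ns$ for $0<s<s_*$, and $\theta_n<s_*^n$.*

*Proof.* Put $\ell_0(r)=c_n(1-r)$ and $\ell_1(r)=1-\beta_nr$. We use [6, Theorem 1.2], which states the following. If $H:[0,1]\to[0,\infty)$ is continuous and concave, $H(0)\ge1$, and $\int_0^1nr^{n-1}H^n\,dr\ge2^{-n}$, then $H\ge\min\{\ell_0,\ell_1\}$. Equality at an interior point forces $H=\ell_0$ or $H=\ell_1$.

Every admissible line satisfies these hypotheses. However, $\ell_1$ is not admissible: by (7), $1-b(r^n)=o(r)$, so $\ell_1$ violates (9) for small $t$.

Hence, for $0<s<s_*$, every admissible line has $\ell(s)>\ell_1(s)$. The infimum in (10) is attained, because the admissible lines with $\ell(s)\le1$ form a nonempty compact set. This proves the first claim.

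Likewise, $\ell_0$ is the only admissible line with $\ell(s_*)\le c_n(1-s_*)$, and it has $\kappa=1$. By Lemma 8, it remains to show $s_*>1/2$. Since $\ell_1-\ell_0=(c_n-\beta_n)(r-s_*)$, strict convexity of $x\mapsto x^n$ gives
$$0=\int_0^1r^{n-1}(\ell_1^n-\ell_0^n)\,dr>n\,c_n^{n-1}(c_n-\beta_n)\int_0^1(r-s_*)\big(r(1-r)\big)^{n-1}dr .$$
By symmetry, the last integral has the sign of $1/2-s_*$. So $s_*>1/2$. ∎

Finally, the error factor in Theorem 1 cannot be removed in all dimensions. The perturbation below is an odd-frequency version of the one Haddad [3] used to show that discs do not *maximize* the area of convolution bodies.

**Proposition 10.** *We have $\varphi_2(\theta)<b_2(\theta)$ for all but countably many $\theta\in(0,1)$. In particular, $\varphi_2\ne\min\{\sigma_2,b_2\}$.*

*Proof.* Let $\theta=\Theta(\alpha)$ with $\alpha/\pi$ irrational. Put $R=2\cos\alpha$ and $\eta=\pi-2\alpha$. Choose an odd $k$ with $\cos k\eta<\cos\eta$, and let $u(\phi)=\cos k\phi$. For small $|\varepsilon|$,
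$$K_\varepsilon=\{re^{i\phi}:\ r\ge0,\ r^2\le1+2\varepsilon u(\phi)\}$$
is a convex body of area $\pi$.

The function $g_\varepsilon(x)=|K_\varepsilon\cap(K_\varepsilon+x)|$ is smooth in $(\varepsilon,x)$ near $\varepsilon=0$, $|x|=R$, because the two boundaries meet transversally. It is even in $\varepsilon$, because $K_{-\varepsilon}=-K_\varepsilon$.

Let $F(\varepsilon)=\int_0^{2\pi}g_\varepsilon(Re^{i\psi})\,d\psi$. Let $z_\varepsilon(\phi)$ be the point of $\partial K_\varepsilon$ with argument $\phi$. Let $\omega_\varepsilon(\phi)$ be the angular measure of the part of the circle $|z-z_\varepsilon(\phi)|=R$ that lies in $K_\varepsilon$. The boundary sweeps out area at rate $u(\phi)\,d\phi$, so
$$F'(\varepsilon)=2\int_0^{2\pi}u(\phi)\,\omega_\varepsilon(\phi)\,d\phi .$$

Write $\omega_\varepsilon=\chi_++\chi_-$, where $\chi_\pm$ are the angles at $z_\varepsilon(\phi)$ between the direction of the origin and the two ends of the arc. If $r=|z_\varepsilon(\phi)|$ and the ends have moduli $r_\pm$, then
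$$\cos\chi_\pm=\frac{r^2+R^2-r_\pm^2}{2rR}.$$
At $\varepsilon=0$ we have $r=r_\pm=1$, $\chi_\pm=\alpha$, $\partial_\varepsilon r=u(\phi)$ and $\partial_\varepsilon r_\pm=u(\phi\pm\eta)$. Hence
$$\partial_\varepsilon\chi_\pm\big|_{\varepsilon=0}=\frac{u(\phi\pm\eta)-u(\phi)\cos\eta}{\sin\eta},\qquad F''(0)=\frac{4\pi(\cos k\eta-\cos\eta)}{\sin\eta}<0 .$$

The radial derivative of $g_0$ at $|x|=R$ is $-2\sin\alpha$. By the implicit function theorem and evenness in $\varepsilon$,
$$|K_\varepsilon+_\theta(-K_\varepsilon)|=\pi R^2+\frac{R\,F''(0)}{4\sin\alpha}\,\varepsilon^2+o(\varepsilon^2).$$
This is smaller than $\pi R^2$ for small $\varepsilon\neq0$, so $\varphi_2(\theta)<b_2(\theta)$. The last assertion follows because $b_2<\sigma_2$ near $\theta=0$. ∎

We do not know whether $\varphi_n=\min\{\sigma_n,b_n\}$ holds exactly for all sufficiently large $n$.
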